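\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\hC}{\widehat C}
\newcommand{\hH}{\widehat H}

\begin{document}

\title{Topological complexity of the eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a real symmetric or Hermitian matrix of size $n$. We determine the topological complexity, in the sense of Smale, of approximating its eigenvectors. The least number of branchings is $n-1$ for one eigenvector, even though the algorithm may choose which one, and $n(n-1)/2$ for an eigenbasis. For general complex matrices and $n$ a prime power, one eigenpair takes exactly $2n-2$ branchings. The main tool is a theorem of Borsuk--Ulam type for the orthogonal and unitary groups, proved by a spectral sequence in which the eigenlines are weighted by roots of unity.
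\end{abstract}

\maketitle

\section{\bf Introduction}

In 1987 S. Smale \cite{Sm} proposed to measure a numerical problem by the least number of branchings in an algorithm that solves it. He called this number the topological complexity. For the problem of finding all roots of a complex polynomial of degree $n$ he bounded it from below, using the Schwarz genus and the cohomology ring of a configuration space.

Vassiliev proved that for $n$ a prime power the complexity of finding all roots \cite{V1}, or even one root \cite{V2}, equals $n-1$. Other degrees were studied in \cite{DPS} and \cite{Ar}, and some problems of enumerative geometry in \cite{CG}.

Here we take up Smale's question for the eigenvalue problem. The arithmetic cost of this problem has received much attention, see \cite{ABBCS} and \cite{BGKS}. It is also classical that eigenvectors cannot be chosen continuously, cf. \cite{GP}, so that one branching is unavoidable. Through companion matrices, the bounds for roots give lower bounds for complex matrices, which never exceed $n-1$. They say nothing about symmetric matrices, whose ordered eigenvalues are continuous functions. I know of no other bounds in the literature.

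Denote by $\Sym_n$, $\Herm_n$ and $\Mat_n$ the sets of real symmetric, Hermitian and arbitrary complex $n\times n$ matrices of operator norm at most $1$, where $n\ge2$. Put $\K=\R$ in the first case and $\K=\C$ in the other two. For a given $\eps>0$ there are two basic problems.

{\bf Problem A:} {\it Given a matrix $A$, find $\mu\in\K$ and $v\in\K^n$ with $\bigl|\,\|v\|-1\bigr|<\eps$ and $\|Av-\mu v\|<\eps$.}

{\bf Problem B:} {\it Given a matrix $A$, find $n\times n$ matrices $Q$ and $R$ over $\K$, with $R$ upper triangular, such that $\|Q^*Q-1\|<\eps$ and $\|AQ-QR\|<\eps$.}

Problem B asks for a Schur form, which for a self-adjoint matrix is a diagonalization. An answer to either problem will be called an {\it $\eps$-solution}. It is {\it exact} if both errors vanish.

As in \cite{Sm}, an algorithm is a finite rooted tree. Its input consists of the real and imaginary parts of the entries of $A$. A computing node performs an arithmetic operation on earlier results and real constants, never dividing by zero. A branching node tests whether an earlier result is positive, and each leaf returns an $\eps$-solution. Take the least number of branching nodes in such a tree, and then the supremum over $\eps>0$. The result is the {\it topological complexity}, denoted by $\tau_A$ or $\tau_B$.

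For self-adjoint matrices we obtain a complete answer.

\begin{theorem}\label{thm1}
For every $n\ge2$,
\[
\tau_A(\Sym_n)=\tau_A(\Herm_n)=n-1,
\]
\[
\tau_B(\Sym_n)=\tau_B(\Herm_n)=\frac{n(n-1)}2 .
\]
\end{theorem}

For general matrices there is the further difficulty of choosing an eigenvalue.

\begin{theorem}\label{thm2}
Let $q$ be the largest prime power dividing $n\ge 2$. Then
\[
n+q-2\le\tau_A(\Mat_n)\le 2n-2,
\]
\[
\frac{n(n-1)}2\le\tau_B(\Mat_n)\le\frac{n(n-1)}2+n-1 .
\]
In particular, $\tau_A(\Mat_n)=2n-2$ when $n$ is a prime power, and $\tau_B(\Mat_n)$ is asymptotic to $n^2/2$.
\end{theorem}

We do not determine the exact value of $\tau_A(\Mat_n)$ for other $n$, nor that of $\tau_B(\Mat_n)$ for $n\ge3$.

As an illustration, suppose that $A$ is self-adjoint with known distinct eigenvalues, and let $P_1,\dots,P_n$ be its spectral projections. One of the vectors $P_ie_1$ is nonzero, and $n-1$ tests suffice to find it. Our proof shows that even these inputs cannot be handled with fewer tests. If the index $i$ were prescribed, this would follow from a nonzero power of the characteristic class of the $i$-th eigenline. But a single leaf of an algorithm may return different eigenlines on different parts of its domain, so that none of these classes has to vanish there. This is the main difficulty, and \S\S\ref{sec3}--\ref{sec6} are devoted to it.

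\section{\bf Algorithms and coverings of the classical groups}

We first translate the counting of branchings into a question about open coverings. Part (a) of the next lemma is Smale's argument \cite{Sm}. The use of polynomial approximation in part (b) is due to Vassiliev \cite{V1}.

\begin{lemma}\label{alg}
Consider Problem A or B on a compact set $Y$ of matrices.
\begin{enumerate}
\item[(a)] If an algorithm has $k-1$ branchings, then $Y$ is covered by $k$ open sets, each carrying a continuous $\eps$-solution.
\item[(b)] Let $\nu:Y\to\Z$ be lower semicontinuous with at most $k$ values. If each level set of $\nu$ carries a continuous exact solution, then for every $\eps$ there is an algorithm with at most $k-1$ branchings.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The tree has $k$ leaves, and the path to each leaf computes a rational map. The set of inputs for which this computation is defined and gives an $\eps$-solution is open. It contains all inputs that reach the leaf.

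(b) The lowest level set $Y_0$ is compact. By the Weierstrass theorem some polynomial map gives $\eps$-solutions on $Y_0$, and hence on an open neighborhood $V$ of $Y_0$. If $Y_0=Y$ we are done. Otherwise choose a polynomial $h$, positive on $Y_0$ and negative on $Y-V$, and return this map when $h>0$. The remaining inputs form the compact set $Y\cap\{h\le0\}$, on which $\nu$ has at most $k-1$ values. We conclude by induction.
\end{proof}

\begin{lemma}\label{near}
Let $Y$ be a compact set of matrices with simple spectrum, and let $\eps$ be small enough. For any $\eps$-solution $(\mu,v)$ of Problem A with $A\in Y$, there is a unique eigenvalue $\lambda$ of $A$ nearest to $\mu$. It depends continuously on $(A,\mu,v)$, and the spectral projection of $v$ to its eigenline is nonzero.
\end{lemma}

\begin{proof}
The gaps between eigenvalues are bounded below on $Y$. The $\eps$-solutions are uniformly bounded for $\eps\le1/2$, and their limit points as $\eps\to0$ are exact solutions. All three claims hold in a neighborhood of the compact set of exact solutions.
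\end{proof}

Let $\Gamma$ be the group of elements of modulus one in $\K$. We write $\Gamma_i$ for the space $\Gamma$ on which $\Gamma^r$ acts through its $i$-th factor.

\begin{definition}
An invariant open subset $V$ of a $\Gamma^r$-space is {\it elementary} if there is an equivariant map $V\to\Gamma_1\sqcup\dots\sqcup\Gamma_r$.
\end{definition}

An invariant open subset of an elementary set is again elementary. The diagonal subgroup $\Gamma^n$ acts on $O(n)$, respectively $U(n)$, by right multiplication.

\begin{corollary}\label{cover}
If $\tau_A(\Sym_n)\le k-1$, then $O(n)$ is a union of $k$ elementary sets. If $\tau_A(\Herm_n)\le k-1$, the same holds for $U(n)$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the diagonal matrix with entries $1/n,2/n,\dots,1$. Pull back the covering of Lemma \ref{alg}(a) by the invariant map $U\mapsto U\Lambda U^{-1}$. On each of the resulting sets, Lemma \ref{near} gives an invariant locally constant index $i$ such that the $i$-th coordinate $\xi$ of $U^{-1}v$ is nonzero. The map $U\mapsto\bar\xi/|\xi|\in\Gamma_i$ is equivariant.
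\end{proof}

\section{\bf A chain complex bounding the number of elementary sets}\label{sec3}

The invariant defined below is modeled on the usual chain complex for the equivariant homology of an involution or a circle action, cf. \cite{AP}. In place of a subgroup of $\Gamma^r$ we use a linear combination of its factors. For finite groups this is the idea of shifted cyclic subgroups from modular representation theory \cite{Ca}.

Let $\kk$ be a commutative ring, of characteristic $2$ if $\K=\R$, and let $C_*$ denote normalized singular chains over $\kk$. The shuffle product makes $C_*(\Gamma^r)$ a graded commutative differential algebra. If $X$ is a $\Gamma^r$-space, $C_*(X)$ is a differential module over it. Integral chains of odd degree have square zero, since the integral chain groups are torsion free.

Let $\eta_i\in\Gamma^r$ have $-1$ in place $i$ and $1$ elsewhere. For $\K=\C$, let $s_i$ be the path from $1$ to $\eta_i$ which runs along the upper half of the $i$-th circle at constant speed. The fundamental cycle of the $i$-th factor is
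\[
\sigma_i=1+\eta_i\quad(\K=\R),\qquad \sigma_i=(1+\eta_i)s_i\quad(\K=\C).
\]
Given {\it weights} $c_1,\dots,c_r\in\kk$, put $w=\sum c_i\sigma_i$. In both cases, as operators on $C_*(X)$,
\[
w^2=0,\qquad \partial w+w\partial=0 .
\]

Let $t$ be a variable of degree $\dim_\R\K$. Define
\[
\hC(X)=C_*(X)[t],\qquad D=\partial-wS,
\]
where $S(xt^j)=xt^{j-1}$ for $j>0$ and $S(xt^0)=0$. Then $D^2=0$ and $DS=SD$. We denote the homology of $D$ by $\hH(X)$. A quasi-isomorphism of chain complexes which commutes with $w$ induces an isomorphism on $\hH$, as one sees by filtering by powers of $t$. In particular, invariant open sets have a Mayer--Vietoris sequence, which commutes with $S$.

Let $\aug:\hC(X)\to\kk$ be the usual augmentation on $C_0(X)t^0$ and zero in other degrees. It vanishes on the image of $D$.

\begin{definition}
The space $X$ has {\it height at least $h$}, for given weights, if there is a cycle $y\in\hC(X)$ with $\aug(S^{h-1}y)=1$.
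\end{definition}

\begin{proposition}\label{bound}
Let $\kk$ be a field and let all weights be nonzero. If $X$ has height at least $h$ and is a union of $k$ elementary sets, then $k\ge h$.
\end{proposition}

\begin{proof}
It is enough to show that $S^k=0$ on $\hH(X)$.

Let $k=1$. Splitting $X$ into $r$ open pieces, we may assume that it maps equivariantly to a single $\Gamma_i$. Then $X=\Gamma_i\times X_1$, where $X_1$, the preimage of $1$, is invariant under the other factors. By the K\"unneth theorem we may replace $C_*(X)$ by the complex of formal sums $a+\sigma_ib$ with $a,b\in C_*(X_1)$. Write $w=c_i\sigma_i+w'$. Then
\[
\partial(a+\sigma_ib)=\partial a-\sigma_i\partial b,\qquad
w(a+\sigma_ib)=w'a+\sigma_i(c_ia-w'b).
\]
The operator $\theta(a+\sigma_ib)=c_i^{-1}b$ satisfies $\theta\partial+\partial\theta=0$ and $\theta w+w\theta=1$. Hence $D\theta+\theta D=-S$, and $S=0$ on $\hH(X)$.

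For $k>1$ write $X=V'\cup V$, where $V$ is elementary and $V'$ is a union of $k-1$ elementary sets. Consider the exact sequence
\[
\hH(V')\oplus\hH(V)\to\hH(X)\to\hH(V'\cap V).
\]
The operator $S$ vanishes on the right term, because $V'\cap V$ is elementary. By induction $S^{k-1}$ vanishes on the left term. Therefore $S^k=0$ in the middle.
\end{proof}

\section{\bf Heights of the orthogonal and unitary groups}

We can now state the topological result behind the lower bounds. The orthogonal groups require different arguments according to the parity of $n$.

If $r$ divides $n$, split $\C^n$ into $r$ blocks, the $b$-th block consisting of the coordinates with index congruent to $b$ modulo $r$. Let $T^r\subset U(n)$ be the torus of matrices which are scalar on each block. All groups act by right multiplication.

\begin{theorem}\label{height}
Let $\kk$ be an algebraically closed field. In each of the following cases there are nonzero weights in $\kk$ for which the space has height at least $n$:
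\begin{enumerate}
\item[(a)] $U(n)$ with the action of $T^r$, where either $r=n$, or $n/r$ is a power of the characteristic of $\kk$;
\item[(b)] $O(n)$ with the action of $\{\pm1\}^n$, where $n$ is odd and $\kk$ has characteristic $2$;
\item[(c)] $U(m)$ with the action of $\{\pm1\}^m$, where $n=2m$ and $\kk$ has characteristic $2$.
\end{enumerate}
\end{theorem}

In (b) and (c) the height is taken with $\K=\R$. The theorem is proved in \S\ref{sec5} and \S\ref{sec6}.

\begin{corollary}\label{BU}
Neither $O(n)$ nor $U(n)$ is a union of fewer than $n$ elementary sets.
\end{corollary}

\begin{proof}
For $U(n)$, and for $O(n)$ with $n$ odd, apply Proposition \ref{bound}. For $n=2m$ use the standard inclusion $U(m)\subset O(n)$. Under it the $i$-th generator of $\{\pm1\}^m$ changes the signs of the columns $2i-1$ and $2i$. Thus an elementary subset of $O(n)$ meets $U(m)$ in a set which is elementary for $\{\pm1\}^m$, and case (c) applies.
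\end{proof}

\begin{remark}
For $n=p^a$ and $r=1$, case (a) corresponds to a theorem of Baum and Browder \cite{BB}: the generator of $H^2(PU(n);\Z/p)$ has nonzero $(n-1)$-st power. Weights in a field extension are what allows us to treat every $n$.
\end{remark}

\section{\bf Proof of Theorem \ref{height} in cases (a) and (b)}\label{sec5}

\subsection{}\label{ss}
We consider two situations together. In the first, $X=U(n)$ with the action of $T^n$, and the coefficient ring is $\Z[\zeta]$, where $\zeta=e^{2\pi\sqrt{-1}/n}$. In the second, $X=O(n)$ with $n$ odd, and the coefficients lie in the field $\kk$ of case (b), which contains a primitive $n$-th root of unity $\zeta$. In both situations the coefficient ring is a domain and $H_*(X)$ is a free module over it. Take the weights
\[
c_i=\zeta^i,\qquad i=1,\dots,n .
\]

The filtration of $\hC(X)$ by the degree in $t$ gives a spectral sequence. The $j$-th column of its first term is $H_*(X)t^j$, and the differential $d^\ell$ maps column $j$ to column $j-\ell$. We claim that
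\begin{equation}\label{vanish}
d^\ell=0\quad\text{for}\quad 1\le\ell<n .
\end{equation}

Let $\Pi$ be the permutation matrix with $\Pi e_i=e_{i+1}$, indices being taken modulo $n$, and put $\rho(U)=U\Pi$. On chains, $\rho\sigma_i=\sigma_{i-1}\rho$, and therefore $\rho w=\zeta w\rho$. It follows that
\[
\hat\rho(xt^j)=\zeta^j\rho(x)t^j
\]
commutes with $D$. The matrix $\Pi$ lies in the identity component of $X$; for $O(n)$ this is because a cycle of odd length is an even permutation. So $\rho$ acts trivially on $H_*(X)$, and $\hat\rho$ acts on column $j$ as multiplication by $\zeta^j$. Since $d^\ell$ commutes with $\hat\rho$, we obtain
\[
(\zeta^\ell-1)\,d^\ell=0 .
\]
Let $\ell<n$ and suppose that all earlier differentials vanish. Then $E^\ell=E^1$ is torsion free and $\zeta^\ell\ne1$, so $d^\ell=0$. This proves \eqref{vanish}.

The class of a point in column $n-1$ therefore survives, because the differentials $d^\ell$ with $\ell\ge n$ send it to negative columns. We get a cycle
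\begin{equation}\label{cycle}
y=x_0t^{n-1}+x_1t^{n-2}+\dots+x_{n-1},\qquad \aug(x_0)=1 .
\end{equation}
As $S^{n-1}y=x_0$, this proves (b). In the unitary case, choose a ring homomorphism from $\Z[\zeta]$ to $\kk$ and apply it to $y$. The weights are units, so their images are nonzero. This proves (a) for $r=n$.

\subsection{}
Suppose now that $\kk$ has characteristic $p$ and $n=p^ar$. The image $\bar\zeta\in\kk$ of $\zeta$ satisfies $(\bar\zeta^r-1)^{p^a}=0$, so $\bar\zeta^r=1$. Hence the weights are constant on each block, with value $c_b=\bar\zeta^b$ on block $b$.

Let $\sigma'_b$ be the fundamental cycle of the $b$-th factor of $T^r$, and put $w'=\sum_b c_b\sigma'_b$. In the torus $T^n$ there are integral $2$-chains $\beta_b$ with
\[
\partial\beta_b=\sigma'_b-\sum_{i\equiv b\bmod r}\sigma_i .
\]
The divided powers $\beta_b^{[j]}=\beta_b^j/j!$ are integral. Indeed, the symmetric group permuting the $j$ factors acts freely on the shuffles defining $\beta_b^j$, and it preserves their contributions because $T^n$ is commutative and the degree is even. Also $\partial\beta_b^{[j]}=\partial\beta_b\cdot\beta_b^{[j-1]}$.

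Since $S$ is locally nilpotent, we may define on $C_*(U(n))[t]$ the operator
\[
E=\prod_{b=1}^r\ \sum_{j\ge0}c_b^j\,\beta_b^{[j]}S^j .
\]
It commutes with $S$, $w$ and $w'$, and $\partial E-E\partial=(w'-w)SE$. Consequently
\[
(\partial-w'S)E=E(\partial-wS).
\]
Thus $Ey$ is a cycle for the action of $T^r$, and $S^{n-1}Ey=Ex_0=x_0$. This completes the proof of (a).

\section{\bf Proof of Theorem \ref{height} in case (c)}\label{sec6}

Here the characteristic is $2$. Apply (a) to $U(m)$ with the action of $T^m$, and write the resulting weights as $c_1^2,\dots,c_m^2$. Put
\[
w=\sum_i c_i^2(1+\eta_i)s_i,\qquad z=\sum_i c_i(1+\eta_i).
\]
By \eqref{cycle} there are chains $x_j\in C_{2j}(U(m))$, $0\le j<m$, such that $\aug(x_0)=1$ and $\partial x_j=wx_{j-1}$ for $j>0$.

For the subgroup $\{\pm1\}^m$ we use the weights $c_i$. Now $t$ has degree $1$ and the differential is $\partial+zS$. Consider the operator
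\[
E=\prod_{i=1}^m(1+c_is_iS).
\]
Each factor has square $1$, because $s_i^2=0$. Since $\partial s_i=1+\eta_i$, the Leibniz rule gives
\[
\partial E+E\partial=\sum_i c_i(1+\eta_i)S\,(1+c_is_iS)E=(zS+wS^2)E,
\]
that is,
\[
(\partial+zS)E=E(\partial+wS^2).
\]
The chain
\[
y=x_0t^{2m-1}+x_1t^{2m-3}+\dots+x_{m-1}t
\]
is annihilated by $\partial+wS^2$. Therefore $Ey$ is a cycle for $\partial+zS$. Finally $S^{2m-1}Ey=Ex_0=x_0$, so the height is at least $2m$. \qed

\section{\bf Proof of Theorems \ref{thm1} and \ref{thm2}}

Put $N=n(n-1)/2$.

\subsection{Upper bounds}
We apply Lemma \ref{alg}(b) to the classical Krylov subspaces. Let $L_j$ be the smallest $A$-invariant subspace containing $e_1,\dots,e_j$, with $L_0=0$, and let $k_j(A)=\dim L_j$. This is the rank of the matrix with columns $A^ie_l$, $0\le i<n$, $l\le j$. Hence $k_j$ is lower semicontinuous, and $j\le k_j\le n$. The number $k_0(A)$ of distinct real parts of the eigenvalues of $A$ is also lower semicontinuous, and $1\le k_0\le n$. Choose $\nu$ as follows.
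\[
\begin{array}{lll}
\text{Problem}&\nu&\text{at most this many values}\\[2pt]
\text{A, self-adjoint}\quad&k_1&n\\
\text{B, self-adjoint}&k_1+\dots+k_n&N+1\\
\text{A, general}&k_0+k_1&2n-1\\
\text{B, general}&k_0+k_1+\dots+k_n\quad&N+n
\end{array}
\]
On a level set of a sum of lower semicontinuous integer functions, every summand is locally constant. We work on such a level set, with $j=1$ for Problem A and $1\le j\le n$ for Problem B.

The subspaces $L_j$ vary continuously there, and so does the characteristic polynomial of $A$ on $L_j/L_{j-1}$. List its roots as $\lambda_{j,1},\dots,\lambda_{j,m_j}$, where $m_j=\dim L_j/L_{j-1}$, ordering them first by real part and then by imaginary part. This list is continuous. In the self-adjoint case that is clear, as the roots are real. In the general case $k_0$ is locally constant, so eigenvalues with equal real parts keep equal real parts under a small perturbation within the level set.

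The vector $e_j$ is cyclic in $L_j/L_{j-1}$. Therefore the vectors
\[
f_{j,i}=\prod_{l>i}(A-\lambda_{j,l})\,e_j,\qquad 1\le i\le m_j,
\]
give a basis of this quotient. They satisfy
\[
(A-\lambda_{j,1})f_{j,1}\in L_{j-1},\qquad (A-\lambda_{j,i})f_{j,i}=f_{j,i-1}\quad(i>1).
\]
Thus $(\lambda_{1,1},\,f_{1,1}/\|f_{1,1}\|)$ is a continuous exact solution of Problem A. For Problem B, the matrix of $A$ in the basis $f_{j,i}$, ordered lexicographically, is upper triangular. The Gram--Schmidt process then gives a continuous exact solution $Q$, $R=Q^*AQ$. All the upper bounds follow.

\subsection{Lower bounds for Problem B}
The self-adjoint matrices with eigenvalues $1/n,2/n,\dots,1$ form the manifold of complete flags in $\K^n$. Let $a_i$ be the mod $2$ Euler class of the bundle of $i$-th eigenlines. By the projective bundle theorem,
\[
a_1^{n-1}a_2^{n-2}\cdots a_{n-1}\ne0 .
\]
In an exact solution $R$ is triangular and self-adjoint, so the columns of $Q$ form an eigenbasis. By compactness, as in Lemma \ref{near}, for small $\eps$ every eigenline is close to exactly one column of an $\eps$-solution. Projecting that column to the eigenline gives a continuous nonzero section. Hence all classes $a_i$ vanish on each set of the covering in Lemma \ref{alg}(a).

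If there are $k$ sets, every product of $k$ such classes is zero. The product above has $N$ factors, so $k\ge N+1$. Thus $\tau_B\ge N$ for $\Sym_n$, for $\Herm_n$, and for $\Mat_n\supset\Herm_n$.

\subsection{Lower bounds for Problem A}
For $\Sym_n$ and $\Herm_n$, Corollaries \ref{cover} and \ref{BU} give $\tau_A\ge n-1$. This completes the proof of Theorem \ref{thm1}.

It remains to treat $\Mat_n$. Write $n=qr$ with $q=p^a$, and let $\kk$ be algebraically closed of characteristic $p$. Let $F$ be the space of ordered $q$-tuples of distinct complex numbers. Over $F/\Sigma_q$ there is a real vector bundle $W$ of rank $q-1$, whose fiber consists of the real functions on the $q$ points modulo constants. We use the following known fact (\cite{V1}; see also \cite{BZ}):

{\it If $q$ is a power of $p$, then the Euler class of $W$, with coefficients in $\Z/p$ twisted by the orientation of $W$, is nonzero.}

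Let $P\subset\Sigma_q$ be a Sylow $p$-subgroup. On $F/P$ the twisting is trivial, and by transfer the Euler class $e\in H^{q-1}(F/P;\kk)$ is nonzero. Choose a cycle $\gamma$ with $\langle e,\gamma\rangle=1$, and a compact set $B\subset F/P$ carrying it. After scaling, all configurations in $B$ lie in the open unit disc.

For $f\in B$, let $C_f$ be the companion matrix with eigenvalues the points $z$ of $f$ and eigenvectors $(1,z,\dots,z^{q-1})$. Let $M_f$ act on the $b$-th block of $\C^n$ as $C_f+2b$. Its spectrum is simple. For a small $\delta>0$ we obtain a map
\[
X=U(n)\times B\to\Mat_n,\qquad (U,f)\mapsto\delta\,UM_fU^{-1},
\]
which is invariant under $T^r$.

Suppose that $\tau_A(\Mat_n)=k-1$, and take $\eps$ small. Pull back the covering of Lemma \ref{alg}(a) to invariant open sets $V_1,\dots,V_k\subset X$. On $V_\alpha$, Lemma \ref{near} selects an eigenvalue $\delta(z_\alpha+2b)$. Here $b$ is locally constant, $z_\alpha$ is a continuously varying point of $f$, and both are $T^r$-invariant. The corresponding component of $U^{-1}v$ is $\xi\cdot(1,z_\alpha,\dots,z_\alpha^{q-1})$ in block $b$, with $\xi\ne0$. The map $\bar\xi/|\xi|\in\Gamma_b$ shows that $V_\alpha$ is elementary for $T^r$. Put
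\[
V'=\bigcup_{\alpha<q}V_\alpha,\qquad V''=\bigcup_{\alpha\ge q}V_\alpha .
\]
We will prove that $V''$ has height at least $n$.

Take a partition of unity $\{\phi_\alpha\}$ on $V'/T^r$ subordinate to the sets $V_\alpha/T^r$, $\alpha<q$. Consider the function on the points of $f$ obtained by placing mass $\phi_\alpha$ at $z_\alpha$. It is nonzero and is supported on at most $q-1$ points, so it is not constant. Thus the pullback of $W$ has a nowhere vanishing section over $V'/T^r$. Hence the pullback of $e$ to $X/T^r$ is represented by a normalized cocycle which vanishes on the simplices of $V'/T^r$. Denote by $\varphi$ the pullback of this cocycle to $X$.

Write $x\cap\varphi=\sum x'\varphi(x'')$, where $\sum x'\otimes x''$ is the Alexander--Whitney diagonal of $x$. This operation commutes with $\partial$. It also commutes with multiplication by chains of $T^r$. Indeed, the shuffle map is a morphism of coalgebras \cite{EM}, and $\varphi$ has the same pullback under the action $T^r\times X\to X$ as under the projection. So $\cap\,\varphi$ acts on $\hC(X)$, commuting with $D$ and $S$.

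By Theorem \ref{height}(a) there are nonzero weights and a cycle $y\in\hC(U(n))$ with $S^{n-1}y=x_0$ and $\aug(x_0)=1$. Then $y\times\gamma$ is a cycle in $\hC(X)$. It is homologous to a cycle $y'+y''$ with $y'\in\hC(V')$ and $y''\in\hC(V'')$. As $y'\cap\varphi=0$, the chain $y''\cap\varphi$ is a cycle in $\hC(V'')$, and
\[
\aug\bigl(S^{n-1}(y''\cap\varphi)\bigr)=\langle\varphi,\,x_0\times\gamma\rangle=\langle e,\gamma\rangle=1 .
\]
Thus $V''$ has height at least $n$; in particular it is not empty. Proposition \ref{bound} gives $k-q+1\ge n$, that is, $\tau_A(\Mat_n)\ge n+q-2$. This completes the proof of Theorem \ref{thm2}. \qed

\end{document}
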